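\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oac}{\Omega^{\rm ac}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A characterization of torsion and eta-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

M.~Farber \cite{F} showed that when an acyclic flat unitary bundle is deformed, the sign of its absolute torsion follows the eta-invariant. These two invariants are the odd dimensional counterparts of the Euler characteristic and the signature, and his theorem corresponds to the congruence $\chi\equiv\sign \bmod 2$. For the Euler characteristic and the signature much more is known: by a theorem of K.~J\"anich \cite{J}, \cite{KKNO}, they are the only cut and paste invariants of closed oriented manifolds.

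In this paper I prove a theorem of the same kind for flat bundles. In every odd dimension $m\ge5$, {\it any} invariant of acyclic flat $SU(n)$-bundles which obeys a gluing law is determined by the torsion, the eta-invariant, the parity of the semi-characteristic and the bordism class. No continuity is assumed. I also find all the values which these invariants take on a given bordism class.

\section{\bf A review of torsion and eta-invariant}

Fix $n\ge2$ and an odd number $m=2r-1\ge5$. Let $G$ be the group $SU(n)$ with the discrete topology. All manifolds are smooth, compact and oriented, not necessarily connected, and each carries a flat $G$-bundle $F$ of rank $n$. Diffeomorphisms, gluings and bordisms respect these bundles. We write $H_\ast(Y)$ for $H_\ast(Y;F)$, and call $Y$ {\it acyclic} if $H_\ast(Y)=0$. By Poincar\'e duality the boundary of an acyclic manifold is acyclic. Let $\Omega=\Omega_m^{SO}(BG)$ be the bordism group of closed $m$-manifolds with flat $G$-bundles.

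An acyclic manifold $Y$ has a Reidemeister torsion $T(Y)$ in the multiplicative group $\R_+$. For closed $Y$ it equals the suitably normalized Ray--Singer torsion \cite{C}, \cite{Mu}. If all the manifolds involved are acyclic, then
\begin{equation}\label{tors}
T(A\cup_N Z)=T(A)T(Z)T(N)^{-1},\qquad T(\partial W^{2r})=T(W)^2,
\end{equation}
cf. \cite{Mi}. Let $X_g$ denote $S^1\times S^{m-1}$ with holonomy $g\in G$, where $\det(1-g)\neq0$. It bounds the acyclic manifold $S^1\times D^m$, and
\[T(X_g)=|\det(1-g)|^{\pm2},\]
with a sign which is a matter of convention. These numbers fill a neighborhood of $1$, so disjoint unions of the $X_g$ realize every value of $T$.

If $n$ is even, the torsion is defined without indeterminacy as a complex number $\tau(Y)$ of modulus $T(Y)$, and $\tau$ satisfies the first formula in (\ref{tors}). It coincides with the absolute torsion $\T(F)$ of Farber and Turaev \cite{FT} whenever the latter is defined.

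For a closed $m$-manifold $X$ let $\eta(F)$ be the eta-invariant of the odd signature operator on $F$-valued forms of even degree. Put $\rho(X)=\eta(F)-n\eta(\C)$. This number does not depend on the metric, and for $m\equiv1\bmod 4$ it equals $\eta(F)$. Let $s\chi(X)=\sum_i b_{2i}(X)$ be the semi-characteristic, formed with the ordinary Betti numbers. If $X=\partial W$, then
\begin{gather}
\rho(X)=n\sign(W)-\sign_F(W),\label{aps}\\
\chi(W)\equiv s\chi(X)+\sign(W)\mod 2.\label{km}
\end{gather}
See \cite{APS}, Theorem 2.4, and \cite{KM}, Lemma 5.6. Here $\sign_F(W)$ is the signature of the Hermitian or skew-Hermitian intersection form on $H_r(W)$, and $\sign(W)=0$ for odd $r$.

Farber's theorem was extended by Braverman and Kappeler \cite{BK} and by Huang \cite{H}, who compare the phase of the torsion with the eta-invariant on components of the representation space. The relation between torsion and the intersection form of a bounding manifold is used by Cha and Friedl \cite{CF} and by Abdurrahman and Venkatesh \cite{AV}. These works compare given invariants. The closest uniqueness theorems known to me concern other objects: manifolds without a flat bundle \cite{J}, \cite{KKNO}, higher torsion classes of fiber bundles (Igusa \cite{I}), and degree one invariants of rational homology 3-spheres (Moussard \cite{Mo}).

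\section{\bf Main Theorem in dimensions $m\equiv 3\mod 4$}

\subsection{Assumptions}
Let $f$ be a diffeomorphism invariant of closed acyclic $m$-manifolds, with values in an abelian group and with $f(\emptyset)=0$. We call $f$ {\it additive} if
\begin{equation}\label{add}
f(A\cup_N Z)-f(A'\cup_N Z)=f(A\cup_N Z')-f(A'\cup_N Z')
\end{equation}
whenever $A,A',Z,Z'$ are acyclic, $\partial A$ and $\partial A'$ are identified with a manifold $N$, and $\partial Z$ and $\partial Z'$ are identified with $-N$. In words, the effect of replacing a piece does not depend on the rest of the manifold. Taking $N=\emptyset$, we see that $f$ adds under disjoint union.

Any gluing formula $f(A\cup_NZ)=f_1(A)+f_2(Z)+f_3(N)$ implies (\ref{add}). Without the flat bundle, (\ref{add}) is the form given by Kreck, Stolz and Teichner to the SKK relation of \cite{KKNO}. We require it {\it only for acyclic pieces}.

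For $m\equiv3\bmod4$ we put
\[\theta(X)=\rho(X)+n\cdot s\chi(X)\ \in\ \R/2n\Z.\]

\begin{theorem}\label{th1}
Let $m\equiv3\bmod 4$, $m\ge7$.
\begin{enumerate}
\item[(i)] The torsion $T$, the invariant $\theta$ and the class in $\Omega$ are additive. If they agree on two closed acyclic $m$-manifolds $X$ and $X'$, then $f(X)=f(X')$ for every additive invariant $f$.
\item[(ii)] Every class in $\Omega$ contains acyclic manifolds. The values of $(T,\theta)$ on these manifolds form a set $\R_+\times\Theta$, where $\Theta$ is a coset of $2\Z/2n\Z$ if $n\ge3$, and a point if $n=2$.
\end{enumerate}
\end{theorem}

The proof occupies section \ref{proofs}.

\section{\bf Main Theorem in dimensions $m\equiv 1\mod 4$}

In these dimensions the term $n\sign(W)$ is absent from (\ref{aps}), and the eta-invariant is additive as a real number.

\begin{theorem}\label{th2}
Let $m\equiv1\bmod4$, $m\ge5$.
\begin{enumerate}
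\item[(i)] The torsion $T$, the eta-invariant $\eta(F)\in\R$, the semi-characteristic modulo $2$ and the class in $\Omega$ are additive. If they agree on two closed acyclic $m$-manifolds $X$ and $X'$, then $f(X)=f(X')$ for every additive invariant $f$.
\item[(ii)] Every class in $\Omega$ contains acyclic manifolds. The values of $(T,\eta,s\chi)$ on these manifolds form a set $\R_+\times\Theta$. Here $\Theta\subset\R\times\Z_2$ is a coset of $\{(k,s)\in\Z\times\Z_2:\ k\equiv ns \bmod 2\}$ if $n\ge3$, and of $0\times\Z_2$ if $n=2$.
\end{enumerate}
\end{theorem}

\subsection{Consequences}
The next two statements hold for all odd $m\ge5$.

\begin{theorem}\label{th3}
Every real valued additive invariant has the form
\[f=\varphi(\log T)+c\,\rho+\beta,\]
where $\varphi:\R\to\R$ and $\beta:\Omega\to\R$ are homomorphisms, $c\in\R$, and $c=0$ if $m\equiv3\bmod4$. If $f$ does not depend on the orientation, then $f=\varphi(\log T)$. If $f(X_g)$ is continuous in $g$, then $\varphi$ is linear.
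\end{theorem}

Thus the torsion is characterized by additivity, independence of the orientation, and its values on $S^1\times S^{m-1}$.

By Theorems \ref{th1} and \ref{th2}, the modulus of the torsion is independent of the other invariants. Its sign, which is additive, must be determined by them. This takes the following form, in which a bordism replaces the path of flat connections used in \cite{F}.

\begin{theorem}\label{th4}
Let $n$ be even, and put $\theta(X)=\eta(F)$ if $m\equiv1\bmod4$. Then the number
\begin{equation}\label{phase}
\frac{\tau(X)}{|\tau(X)|}\,\exp(i\pi\theta(X)/2)
\end{equation}
depends only on the class of the closed acyclic manifold $X$ in $\Omega$.
\end{theorem}

\subsection{The hypotheses}
One cannot replace $SU(n)$ by $U(n)$. Choose a nonzero homomorphism of abstract groups $\ell:U(1)\to\Q$, and put $F_t=F\otimes\exp(it\,\ell(\det F))$. The derivative of $\log T(F_t)$ at $t=0$ is additive. It vanishes on $X_g$ for $g\in SU(n)$, but not for a scalar matrix $g=z$ with $\ell(z)\ne0$. Yet $X_z$ agrees with a union of manifolds $X_g$, $g\in SU(n)$, in all the invariants listed above.

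I do not know whether Theorem \ref{th1} holds for $m=3$. The proof uses the Whitney trick and general position for 2-complexes.

\section{\bf Proofs of Theorems \ref{th1} and \ref{th2}--\ref{th4}}\label{proofs}

We use Wall's surgery theory \cite{W} in the manner of Cappell and Shaneson \cite{CS}. Vogel \cite{V} showed that homology surgery is governed by a localization of the group ring, which is in general very large. The point here is that for $SU(n)$ the relevant ring is only a matrix algebra. This is the meaning of Lemma \ref{ring}, a rigidity statement in the spirit of Borel and Tits \cite{BT}. We will not need the results of \cite{CS}, \cite{V} or \cite{BT} themselves.

\subsection{The universal additive invariant}
Let $\Sc$ be the abelian group generated by the diffeomorphism classes $[X]$ of closed acyclic $m$-manifolds, subject to $[\emptyset]=0$ and (\ref{add}). Additive invariants are the homomorphisms defined on $\Sc$. By (\ref{tors}), $T$ is one of them.

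Let $\Oac$ be the group of closed acyclic $m$-manifolds modulo {\it acyclic} bordisms. The class in $\Oac$ is additive. Indeed, take the product of $N$ with an octagon, and attach $A\times I$, $Z\times I$, $A'\times I$, $Z'\times I$ along alternate sides. The result is acyclic, and its boundary consists of the four manifolds in (\ref{add}) with the required orientations.

The theorems will follow from the next two propositions.

\begin{proposition}\label{propA}
The homomorphism $\Sc\to\R_+\times\Oac$, given by the torsion and the acyclic bordism class, is an isomorphism.
\end{proposition}

\begin{proposition}\label{propB}
{\rm (a)} If a closed acyclic $m$-manifold bounds a manifold $W$ with $\sign_F(W)=0$ and $\chi(W)$ even, then it bounds an acyclic manifold.

{\rm (b)} The map $\Oac\to\Omega$ is onto.
\end{proposition}

\subsection{The group ring of $SU(n)$}
Let $R$ be the real span of $G$ in $M_n(\C)$. It is the quaternion algebra $\HH$ for $n=2$, and $M_n(\C)$ for $n\ge3$. Denote by $u\mapsto\bar u$ the natural homomorphism $\Z G\to R$, and by $\m$ its kernel. The involution $g^\ast=g^{-1}$ of $\Z G$ corresponds to the adjoint in $R$.

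This homomorphism is onto. For $n=2$, every quaternion is a sum of unit quaternions. For $n\geq3$ the image contains $1-\diag(-1,-1,1,\dots,1)=2(E_{11}+E_{22})$. Multiplying by sums of elements of $SU(2)\subset G$, we get all real multiples of $E_{11}+E_{22}$. The same holds for the other pairs of indices, so the image contains $\R\cdot1$ and equals $R$.

Call a two-sided ideal $J\subset\m$ {\it saturated} if the following holds: whenever $u\in\m$, $p\in\Z G$, $\bar p$ is invertible and $up\in J$, then $u\in J$.

\begin{lemma}\label{ring}
The only saturated ideal is $\m$.
\end{lemma}

\begin{proof}
Let $J$ be saturated. Then $\Z G/J$ has no $\Z$-torsion, so it embeds in $D=(\Z G/J)\otimes\Q$. Write $[g]$ for the image of $g\in G$ in $D$. It suffices to find a ring homomorphism $s:R\to D$ with $s(g)=[g]$ for all $g$.

Let $H\subset G$ be a finite subgroup. The kernel of $\Q H\to R$ is $\Q H(1-e)$, where $e$ is a central idempotent with $\bar e=1$. An element of $\Z H\cap\m$ is annihilated by an integer multiple of $e$, and hence lies in $J$. Therefore
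\begin{equation}\label{finite}
\text{all rational linear relations among the matrices of $H$ hold in $D$.}
\end{equation}

{\it The case $n=2$.} We use (\ref{finite}) only for the binary tetrahedral group, generated by the quaternions $\mathbf i,\mathbf j$ and $\omega=(1+\mathbf i+\mathbf j+\mathbf k)/2$. Let $z=\cos\alpha+\mathbf i\sin\alpha$. The element $[z]+[z^{-1}]$ commutes with the image of the circle $\exp(\R\mathbf i)$ and with $[\mathbf j]$. By (\ref{finite}) it commutes with $[\omega]$. The circle and $\omega$ generate $SU(2)$, so this element is central. Every $g$ is conjugate to such a $z$. Hence there is a function $t$ from $[-1,1]$ to the center of $D$ with
\[[g]+[g^{-1}]=2t(\re g),\qquad t(1)=1,\quad t(0)=0.\]
Expanding $[g]([h]+[h^{-1}])+([h]+[h^{-1}])[g^{-1}]$, we obtain
\[t(\re gh)+t(\re gh^{-1})=2t(\re g)\,t(\re h).\]
In other words,
\[t(ab-w)+t(ab+w)=2t(a)t(b)\quad\text{for}\quad w^2\le(1-a^2)(1-b^2).\]
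For $w=0$ this says that $t$ is multiplicative. For $|a|=|b|$ it then says that $t(c-w)+t(c+w)=2t(c)$ whenever $|c|+|w|\le1$. Since $t(0)=0$, the function $t$ is additive on $[-1,1]$, and $t(2^kx)=2^kt(x)$ extends it to a ring homomorphism on $\R$.

Together with $\mathbf i\mapsto[\mathbf i]$ and $\mathbf j\mapsto[\mathbf j]$, this defines a ring homomorphism $s:\HH\to D$. Using $[-1]=-1$, we find
\[2[z]=([z]+[z^{-1}])-([z\mathbf i]+[(z\mathbf i)^{-1}])[\mathbf i]
=2t(\cos\alpha)+2t(\sin\alpha)[\mathbf i]=2s(z).\]
Also $[\omega]=s(\omega)$. Hence $[g]=s(g)$ for all $g$.

{\it The case $n\ge3$.} Let $H$ be the group of monomial matrices in $G$ whose nonzero entries are powers of $i$. Its diagonal elements span over $\Q$ all the $E_{jj}$ and $iE_{jj}$, and so $H$ spans $M_n(\Q(i))$. By (\ref{finite}) we get a homomorphism $s_0:M_n(\Q(i))\to D$. The matrix units identify $D$ with $M_n(D')$, where $D'\supset\Q(i)$.

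Embed $SU(2)$ as the upper left block. The idempotent
\[e_0=s_0(E_{11}+E_{22})=(1-[\diag(-1,-1,1,\dots,1)])/2\]
commutes with $[g]$ for $g\in SU(2)$. The homomorphism $g\mapsto(1-e_0)[g]$ is trivial on $\mathbf i$, hence on its normal closure $SU(2)$. By (\ref{finite}), the previous argument applies to $g\mapsto e_0[g]$ and to the algebra generated by these elements. So this map extends to a ring homomorphism $s_1:\HH\to e_0De_0=M_2(D')$.

For real $x$, the element $s_1(x)$ is a rational combination of elements $e_0[g]$ with $g$ diagonal. It therefore commutes with all diagonal matrices over $\Q(i)$, as well as with $s_1(\mathbf j)$. Thus it is a scalar matrix $t'(x)$, where $t':\R\to D'$ is a ring homomorphism whose image commutes with $i$. Extend $t'$ to $\C$ and apply it to matrix entries. We obtain a homomorphism $s:M_n(\C)\to D$ with $s(g)=[g]$ on $H$ and on $SU(2)$. These two subgroups generate $G$.
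\end{proof}

\subsection{Two lemmas on handles}
For a space $Y$ with a flat bundle, we always give $Y\times S^1$ the flat bundle whose holonomy along $S^1$ is the central element $e^{2\pi i/n}\in G$. Then $Y\times S^1$ is acyclic. Taking for $Y$ a connected sum of copies of $S^1\times S^{m-2}$, we get a closed connected acyclic $m$-manifold whose holonomy group contains any given finite subset of $G$. We denote such a manifold by $X_0$; the finite subset will be clear from the context.

Let $R'$ be the real span of a subgroup of $G$. This algebra is closed under taking adjoints, so it is semisimple. The module $\C^n$ is faithful, so homology with coefficients in $R'$ vanishes in the same degrees as homology with coefficients in $F$. If a finite complex has homology in one degree only, then its homology over $R'$ is stably free, hence free. Finally,
\begin{equation}\label{dense}
\text{a subgroup $\Lambda\subset (R')^l$ which spans $(R')^l$ over $\R$ contains an $R'$-basis.}
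\end{equation}
Indeed, $\Lambda^l$ is Zariski dense in the space of $l$-tuples, and the bases form a nonempty Zariski open set.

\begin{lemma}\label{fold}
Let $W^d$ be obtained from $Y^d$ by attaching handles of index $>k$ to a union $\partial_+Y$ of boundary components, where $1\le k\le d-3$. Suppose that $\partial_+Y\to Y$ is bijective on $\pi_0$ and onto on $\pi_1$, that $H_k(W)=0$, and that $H_i(Y)=0$ for $i\ne k$. Then one can introduce cancelling pairs of handles of indices $k+1$, $k+2$, and slide the new $(k+1)$-handles over the old ones, so that the union of $Y$ and the new $(k+1)$-handles is acyclic.
\end{lemma}

\begin{proof}
We may assume that $W$ is connected. Let $R'$ be the span of its holonomy group. The module $H_k(Y;R')$ is free, and it is generated by the attaching spheres of the $(k+1)$-handles. By (\ref{dense}) it has a basis consisting of $\Z[\pi_1Y]$-linear combinations of these spheres. Introduce one cancelling pair for each basis element, and realize that element by handle slides.
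\end{proof}

\begin{lemma}\label{enlarge}
Let $W^{2r}$ satisfy $H_0(W)=H_1(W)=0$. Let $W^+$ be obtained from $W$ by attaching finitely many $1$-cells and $2$-cells, with an extension of $F$. Then there is a bordism $V$ relative to the boundary from $W$ to a manifold $W'$, with handles of index $\le3$, such that $H_\ast(V,W)=0$ and the inclusion $W\subset V$ extends to a map $W^+\to V$ respecting $F$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{fold} to the union of the $0$-handles and $1$-handles of $W$. We get an acyclic 2-complex $P\subset W$ containing the 1-skeleton. After a homotopy the new cells are attached to $P$, and form a complex $P^+$. The oriented bundle $TW|_P$ extends over $P^+$, since an oriented bundle on a circle is trivial. Hence $TW$ extends over $W\cup_P(P^+\times S^1)$.

This space is obtained from $W$ by attaching cells of dimensions $1$, $2$ and $3$. As $3\le r$, these cells can be realized in turn by framed handles (\cite{W}, \S1). The resulting bordism has $H_\ast(V,W)=H_\ast(P^+\times S^1,P)=0$.
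\end{proof}

The dual handles of $V$ have index $\ge4$, so $W'\subset V$ is an isomorphism on $\pi_0$ and $\pi_1$. By duality $H_\ast(V,W')=0$. Since $2+r<2r$, the surgeries can avoid any given immersed $r$-spheres. Thus, {\it without changing the boundary, the homology or the given spheres, we may join components, create loops with prescribed holonomy, and kill loops with trivial holonomy.}

\subsection{Proof of Proposition \ref{propB}}\label{forms}
Put $\eps=(-1)^r$. By a {\it based manifold} we mean a connected $W^{2r}$ with acyclic boundary and with $H_i(W)=0$ for $i\neq r$, together with the following data: a base point with a frame of $F$, and framed immersed $r$-spheres $x_1,\dots,x_l$, joined to the base point, which induce an isomorphism $(\C^n)^l\to H_r(W)$. Note that $l=|\chi(W)|$.

The intersection and self-intersection numbers of the $x_i$ (\cite{W}, Theorem 5.2), mapped to $\Z G$, define a matrix $q\in M_l(\Z G)$ modulo matrices $b-\eps b^\ast$. We call $q$ the {\it form} of $W$. The intersection form on $H_r(W)$ has matrix $\bar\lambda$, where $\lambda=q+\eps q^\ast$. Since $\partial W$ is acyclic, $\bar\lambda$ is invertible. We call $q$ {\it admissible} if it has this property.

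\begin{lemma}\label{based}
{\rm (a)} Every $W^{2r}$ with acyclic boundary can be made into a based manifold by interior surgeries.

{\rm (b)} Every admissible $q$ is the form of a based manifold.

{\rm (c)} The class $\psi(q)\in\Oac$ of the boundary of this manifold depends only on $q$.
\end{lemma}

\begin{proof}
(a) Make $W$ connected, and let $B=W\times S^1$, with the vector bundle induced from $TW$. By surgery below the middle dimension we replace $W$ by a manifold, again denoted $W$, whose map to $B$ is $r$-connected (\cite{W}, Theorem 1.2). Since $B$ is acyclic, $H_i(W)=0$ for $i<r$, and by duality also for $i>r$. Let $R'$ be the span of the holonomy group. The free module $H_r(W;R')=H_{r+1}(B,W;R')$ is spanned by the image of $\pi_{r+1}(B,W)$. By (\ref{dense}) this image contains a basis, and its elements are represented by framed immersions (\cite{W}, Theorem 1.1).

(b) Take $l$ trivial framed $(r-1)$-spheres in $X_0$. Move them by a regular homotopy with intersections and self-intersections $q$, as in the proof of Theorem 5.8 of \cite{W}. Attach $r$-handles to $X_0\times I$ along the resulting spheres. The boundary is acyclic because $\bar\lambda$ is invertible.

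(c) Let $(W,x_i)$ and $(W',x_i')$ have the same form. Apply Lemma \ref{enlarge} to $W\sqcup-W'$, joining the base points in accordance with the frames. Only finitely many loops occur as double point loops, and we impose on them all relations $\gamma=\gamma'$ and $\gamma\gamma'=1$ which hold for their holonomies. The two families of spheres then have opposite forms over the group ring of the new fundamental group. So the spheres $x_i+x_i'$ have zero intersection and self-intersection numbers, and by the Whitney trick we can embed them disjointly. They freely span a Lagrangian subspace of the nonsingular form on $H_r$. Surgery on them yields an acyclic manifold with boundary $\partial W\sqcup-\partial W'$.
\end{proof}

Let $\Sigma$ be the set of square matrices $a$ over $\Z G$ with $\bar a$ invertible. Let $q_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then
\begin{equation}\label{psi}
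\psi(q\oplus q')=\psi(q)+\psi(q'),\qquad \psi(a^\ast qa)=\psi(q)\quad(a\in\Sigma),\qquad\psi(q_0)=0.
\end{equation}
For the first formula, join two based manifolds by Lemma \ref{enlarge}. For the second, use the same lemma to lift the entries of $a$ to $\Z[\pi_1W]$, and replace $x_j$ by $\sum_i x_ia_{ij}$. For the third, take $(X_0\times I)\#(S^r\times S^r)$.

We claim that {\it $\psi(q)$ depends only on $\bar q$.} Let $J$ be the set of $u\in\m$ such that $\psi(q+uE_{ij})=\psi(q)$ for all admissible $q$ and all $i\ne j$. It is an additive group. Let $\bar p$ be invertible, and let $d$ be the diagonal matrix with $p$ in place $j$ and $1$ elsewhere. By (\ref{psi}),
\[\psi(q+uE_{ij})-\psi(q)=\psi(d^\ast qd+upE_{ij})-\psi(d^\ast qd).\]
So $up\in J$ implies $u\in J$. Taking $p\in G$ we get $JG=J$, and using place $i$ we get $GJ=J$. Thus $J$ is a saturated ideal, and $J=\m$ by Lemma \ref{ring}.

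To treat the diagonal entries we may assume $l\ge2$, after adding $q_0$. The invertible matrix $a=1+E_{ji}$ satisfies $a^\ast(uE_{ij})a=uE_{ij}+uE_{ii}$. So adding $uE_{ii}$ with $u\in\m$ does not change $\psi$ either. This proves the claim.

Let now $W$ be as in Proposition \ref{propB}(a). Surgery preserves $\sign_F(W)$ and the parity of $\chi(W)$, so we may assume that $W$ is based. Then $l$ is even and $\bar\lambda$ has signature zero. Nonsingular Hermitian and skew-Hermitian forms over $\C$ and $\HH$ are classified by rank and signature. Hence $\bar\lambda$ is hyperbolic over $R$.

Since $\Z G\to R$ is onto, there is $a\in\Sigma$ such that the image $c$ of $a^\ast qa-q_0^{\oplus l/2}$ in $M_l(R)$ satisfies $c+\eps c^\ast=0$. Then $c=\bar b-\eps\bar b^\ast$, where $b$ is a lift of $c/2$. The claim and (\ref{psi}) give $\psi(q)=0$. This proves Proposition \ref{propB}(a).

For part (b), represent a given class by a connected $X$ whose holonomy group spans $R$. Make the map to $B=X\times S^1$ $(r-1)$-connected by surgery. Then $H_i(X)=0$ for $i<r-1$, and there are disjoint framed $(r-1)$-spheres which induce a surjection $(\C^n)^l\to H_{r-1}(X)$. Let $E$ be its kernel; for $n=2$ it is a quaternionic subspace. Let $W$ be the trace of surgery on these spheres, and let $X'$ be its other end.

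Since $H_{r-1}(W)=0$, the group $H_{r-1}(X')$ is the cokernel of $H_r(W)\to H_r(W,X')$. The target is dual to $H_r(W,X)=(\C^n)^l$. The subspace $H_r(X)\subset H_r(W)$ maps onto the annihilator of $E$, and $H_r(W)/H_r(X)=E$. So $H_{r-1}(X')=0$ if the intersection form of $W$ is nonsingular on $E$. In that case $X'$ is acyclic by duality.

A regular homotopy of the spheres, as in Lemma \ref{based}(b), adds $(\bar q+\eps\bar q^\ast)|_E$ to this form, where $q\in M_l(\Z[\pi_1X])$ is arbitrary. Some $\eps$-Hermitian matrix over $R$ is nonsingular on $E$. By Zariski density we can therefore choose $q$ so that the added form is nonsingular. Replacing $q$ by a large multiple makes the sum nonsingular. \qed

\subsection{Elementary bordisms}
An {\it elementary bordism of type $k$} is an acyclic bordism $W$ between closed $m$-manifolds $X$ and $X'$, which has only handles $h_1,\dots,h_l$ of index $k$ and handles $e_1,\dots,e_l$ of index $k+1$. We put
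\[\delta(W)=[X']-[X]\in\Sc.\]

Let $1\le k\le r-1$. Parametrize the handles compatibly with the orientation, and choose a frame of $F$ on each. Make the attaching spheres of the $e_j$ transverse to the belt spheres of the $h_i$. Each intersection point then has a pair of indices $(i,j)$, a sign, and a label in $G$ which compares the two frames. We call this list the {\it scheme} of $W$. For $k=1$ the scheme also records the cyclic order of the points on each attaching circle. Adding the labels with their signs gives the incidence matrix $a\in\Sigma$.

\begin{lemma}\label{local}
For $1\le k\le r-1$ the element $\delta(W)$ depends only on $k$ and on the scheme.
\end{lemma}

\begin{proof}
Write $W=(X\times I)\cup_AK$, where $K$ is the union of the handles and $A=K\cap X$. After an isotopy, $e_j$ meets $h_i$ in one disc $D^k\times D^{m-k}$ for each intersection point. The gluing along this disc is given by two embeddings, $D^k\to S^k$ and $D^{m-k}\to S^{m-k}$. The orientation of the first is the sign of the point, and the orientation of the second is then forced. By the disc theorem, the scheme determines the oriented pair $(K,A)$ with its flat bundle.

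The manifold $A$ has a handle decomposition with indices $\le k$. We have $H_\ast(K,A)=H_\ast(W,X)=0$, and $K$ has the homotopy type of a graph. Hence $H_i(A)=0$ for $i\ge2$. The manifold $X'$ is obtained from $X$ by replacing $A$ with the rest of $\partial K$. Since $A$ need not be acyclic, we must enlarge it before using (\ref{add}).

Take a handle decomposition of $X$ relative to $A$, and let $Y$ be the union of $A$, a collar, and the handles of index $\le r-2$. Then $H_i(Y)=H_i(X)=0$ for $i<r-2$, and $H_i(Y)=H_i(A)=0$ for $i\ge r-1$. Lemma \ref{fold} gives an {\it acyclic} manifold $P$ with $A\subset P\subset X$, obtained from $A$ by attaching handles of index $\le r-1$. Let $P'$ be the result of replacing $A$ in $P$. By the Mayer--Vietoris sequence, $P'$ and the complement of $P$ are acyclic. So by (\ref{add}) we can compute $\delta(W)$ by replacing $A$ in any closed acyclic manifold which contains $P$.

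Let $W_1$ have the same scheme, and construct $P_1\supset A$ in the same way. The handles of $P$ and of $P_1$ meet $\partial A$ in neighborhoods of complexes of dimension $\le r-2$. These can be made disjoint, since $\dim\partial A=2r-2$. We obtain an $m$-manifold $Q=P\cup_AP_1$ with handles of index $\le r-1$. It remains to embed $Q$ in a closed acyclic $m$-manifold.

The inclusion $\partial Q\subset Q$ is $(r-1)$-connected, so the identity of $Q$ deforms into $\partial Q$. The resulting map $Q\to\partial Q\times S^1$ pulls the flat bundle back to $F$ and the tangent bundle back to $TQ$. As $Q$ has no closed components, this map is homotopic to an immersion \cite{P}. Since $2(r-1)<m$, a generic immersion is an embedding near the spine of $Q$, and $Q$ shrinks into any neighborhood of its spine. Thus $Q$ embeds in the acyclic manifold $\partial Q\times S^1$, and $\delta(W)=\delta(W_1)$.
\end{proof}

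\begin{lemma}\label{shift}
Let $1\le k\le r-1$. Every scheme with matrix $a\in\Sigma$ is realized by an elementary bordism $W_1$ of type $k$ starting at $X_0$. Moreover $\delta(W_1)=-\delta(W_2)$, where $W_2$ is an elementary bordism of type $k+1$ with incidence matrix $-a$.
\end{lemma}

\begin{proof}
In $X_0\times I$ introduce $l$ cancelling pairs $(h_i,c_i)$ of indices $k,k+1$, and $l$ cancelling pairs $(e_j,d_j)$ of indices $k+1,k+2$. For each point of the scheme, slide $e_j$ over $c_i$. This creates one intersection with the belt sphere of $h_i$, and we can prescribe its sign, its label and its position on the attaching sphere. Let $W_1$ consist of the handles $h_i,e_j$, and let $W_2$ consist of the handles $c_i,d_j$. After the slides $\partial d_j=e_j-\sum_ic_ia_{ij}$, so $W_2$ has matrix $-a$. The composite of $W_1$ and $W_2$ is a product.
\end{proof}

\begin{lemma}\label{det}
There is a homomorphism $\Delta:\R_+\to\Sc$ such that $\delta(W)=\Delta(|\det\bar a|)$ for every elementary bordism $W$ of type $r-1$ with incidence matrix $a$.
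\end{lemma}

\begin{proof}
By Lemma \ref{local} we may work with the bordisms of Lemma \ref{shift}, taking the holonomy group of $X_0$ as large as we need. A finger move adds to the scheme two points with opposite signs and any given common label. Since $r-1\ge2$, two schemes with the same matrix become equal after such moves. Hence $\delta(W)=\delta(a)$ depends only on $a\in\Sigma$.

Handle slides show that $\delta(a)$ is unchanged by elementary row and column operations. Cancelling handles and reorienting their cores give $\delta(1)=0$ and $\delta(-a)=\delta(a)$. If $a$ is block triangular with diagonal blocks $a_1,a_2$, then $W$ can be taken to be a composite of two elementary bordisms, and $\delta(a)=\delta(a_1)+\delta(a_2)$. Elementary operations carry $\left(\begin{smallmatrix}a&0\\1&b\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}ab&0\\0&1\end{smallmatrix}\right)$. Therefore
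\[\delta(ab)=\delta(a)+\delta(b).\]

Let $J$ be the group of all $u\in\m$ such that $\delta(a+uE_{ij})=\delta(a)$ for all $a\in\Sigma$ and all $i,j$. With $p$ and $d$ as in \S\ref{forms}, we have
\[\delta(a+uE_{ij})-\delta(a)=\delta(ad+upE_{ij})-\delta(ad),\]
and there is a similar formula for multiplication on the left. So $J$ is a saturated ideal, and $J=\m$ by Lemma \ref{ring}.

Thus $\delta$ defines homomorphisms $GL_l(R)\to\Sc$, compatible with stabilization. They factor through the abelianization, which is given by the complex determinant. For $n=2$ this determinant takes values in $\R_+$, and we are done.

For $n\ge3$ we have a homomorphism $\Delta:\C^\times\to\Sc$. Apply Lemma \ref{shift} with $k=r-1$. Read upside down, $W_2$ is an elementary bordism of type $r-1$ with matrix $\pm a^\ast$. Hence $\delta(a)=-\delta(W_2)=\delta(a^\ast)$. So $\Delta$ is invariant under complex conjugation. It vanishes on the quotient of a number by its conjugate, that is, on the unit circle.
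\end{proof}

\subsection{Proof of Proposition \ref{propA}}
Surjectivity follows by adding copies of the manifolds $X_g$.

For every elementary bordism $W$ of type $k$, $1\le k\le m-1$, the element $\delta(W)$ lies in the image of $\Delta$. For $k\le r-1$ this follows by descending induction from Lemmas \ref{local}--\ref{det}. For $k\ge r$ we turn $W$ upside down, which changes the type to $m-k$.

Now let $[X']-[X]$ lie in the kernel. We may assume that $X$ and $X'$ are not empty. There is an acyclic bordism $W$ between them, and by Lemma \ref{enlarge} we may take it connected. It has a handle decomposition with indices $1,\dots,m$.

Put $Y_0=X\times I$. For $k=1,\dots,m-2$, add to the acyclic manifold $Y_{k-1}$ all the remaining $k$-handles. The result has homology only in degree $k$, and Lemma \ref{fold} enlarges it by $(k+1)$-handles to an acyclic manifold $Y_k$. Only handles of indices $m-1$ and $m$ remain outside $Y_{m-2}$. Thus $W$ is a composite of elementary bordisms, and $[X']-[X]=\Delta(t)$ for some $t\in\R_+$.

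For an elementary bordism $V$ of type $r-1$ from $X_1$ to $X_2$ we have $T(V)=T(X_1)|\det\bar a|^{\pm1}$. Also $T(X_1)T(X_2)=T(V)^2$ by (\ref{tors}). Hence $T(\Delta(t))=t^{\pm2}$. Since $T(X)=T(X')$, we get $t=1$. \qed

\subsection{End of the proofs of Theorems \ref{th1} and \ref{th2}}
Let $X=\partial W$ be acyclic. By (\ref{aps}) and (\ref{km}),
\begin{align}
&\theta(X)\equiv n\chi(W)-\sign_F(W)\mod 2n&&(r\text{ even}),\label{even}\\
&\eta(F)=-\sign_F(W),\qquad s\chi(X)\equiv\chi(W)\mod2&&(r\text{ odd}).\label{odd}
\end{align}
The right hand sides vanish if $W$ is acyclic. So the invariants on the left define homomorphisms on $\Oac$, and in particular they are additive.

Let $\mathcal K$ be the kernel of $\Oac\to\Omega$. We claim that these invariants are injective on $\mathcal K$. For odd $r$ this is Proposition \ref{propB}(a). Let $r$ be even and $\theta(\partial W)=0$. Then $\sign_F(W)=nk$ with $k\equiv\chi(W)\bmod2$. Connected sum with $|k|$ suitably oriented copies of $\C P^r$ makes $\sign_F$ zero and $\chi$ even, and Proposition \ref{propB}(a) applies again. Together with Proposition \ref{propA}, this proves part (i) of both theorems.

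By Lemma \ref{based}, $\mathcal K$ consists of the classes $\psi(q)$. Every invertible $\eps$-Hermitian matrix $\bar\lambda\in M_l(R)$ occurs, since we may take for $q$ a lift of $\bar\lambda/2$. If $n\ge3$, its signature is any integer $\sigma\equiv nl\bmod2$ with $|\sigma|\le nl$. If $n=2$, then $\sigma\equiv2l\bmod4$ for even $r$, and $\sigma=0$ for odd $r$. Since $\chi(W)=\pm l$, formulas (\ref{even}) and (\ref{odd}) show that the image of $\mathcal K$ is the subgroup named in part (ii). Part (ii) now follows from Propositions \ref{propA} and \ref{propB}(b), as copies of the $X_g$ change $T$ arbitrarily. \qed

\subsection{Proof of Theorem \ref{th3}}
By Proposition \ref{propA}, $f=\varphi(\log T)+f'$, where $f'$ is a homomorphism on $\Oac$. The group $\mathcal K$ is finite unless $r$ is odd and $n\ge3$. In that case $\rho$ maps it to $\Z$ with finite kernel. So for a suitable $c$, equal to zero when $\mathcal K$ is finite, the homomorphism $f'-c\rho$ vanishes on $\mathcal K$ and descends to $\Omega$.

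Reversing the orientation preserves $T$ and changes the sign of $f'$. This gives the second assertion. Finally $f(X_g)=\varphi(\log T(X_g))$. If this is continuous in $g$, then $\varphi$ is continuous on an interval, and hence linear. \qed

\subsection{Proof of Theorem \ref{th4}}
The number (\ref{phase}) is an additive invariant with values in the unit circle. For even $n$ the determinant $\det(1-g)$ is real, so $\tau(X_g)=\det(1-g)^{\pm2}>0$. By Proposition \ref{propA} the invariant factors through $\Oac$.

It remains to evaluate it on $\psi(q)=[X']-[X_0]$, where $X'$ is the other end of the manifold $W$ of Lemma \ref{based}(b). Computing the torsion of $W$ from either end gives $\tau(X')/\tau(X_0)=(\det\bar\lambda)^{\pm1}$. No further signs arise, because all ranks are even. Put $\sigma=\sign_F(W)$. For even $r$ the matrix $\bar\lambda$ is Hermitian, and its determinant has sign $(-1)^{(nl-\sigma)/2}$. For odd $r$ it is $i$ times a Hermitian matrix, and the sign is $(-1)^{\sigma/2}$. By (\ref{even}) and (\ref{odd}), in both cases this sign equals $\exp(i\pi\theta(\partial W)/2)$. So (\ref{phase}) is trivial on $\mathcal K$. \qed

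\end{document}
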